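\documentclass{article}
\usepackage{amsthm,amsmath,amsfonts,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\cnt}{cnt}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Approximating Substring Complexity via\\One-Pass Sampling of Long Substrings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the number $d_k$ of distinct length-$k$ substrings of a text of length $n$ within a factor $1\pm\eps$, for any given $k\le n/2$, in one pass and $\Oh(\eps^{-2}\log^3 n+\log^4 n)$ words of space. The bound does not depend on $k$, so the algorithm never holds the substrings it counts.
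As our main application, we approximate the repetitiveness measure $\delta=\max_k d_k/k$ within $1\pm\eps$ in one pass and $\eps^{-3}\polylog n$ space.
The best previous one-pass algorithm for $\delta$ uses about $\sqrt n$ words, and polylogarithmic space was known only with random access to the text.
We also show that the size of the LZ77 parse admits no such scheme: estimating it within $2\%$ in one pass requires $\Omega(\sqrt n)$ bits.
\end{abstract}

\section{Introduction}

Counting the distinct substrings of length $k$ in a text, also known as $k$-mers or shingles, is a basic task in sequence analysis. We denote their number by $d_k$.
For $k=1$ this is the distinct elements problem. Small-space solutions to it must be both randomized and approximate~\cite{AMS}, and a $(1\pm\eps)$-approximation is possible in one pass with $\Oh(\eps^{-2}+\log n)$ bits~\cite{BJKST,KNW}.
For larger $k$, one can slide a window over the text and feed its Karp-Rabin fingerprint~\cite{KR} to a distinct elements sketch.
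This needs a buffer for the last $k$ letters. The buffer is inherent to the method, because two consecutive fingerprints and the incoming letter reveal the outgoing letter.

Long windows matter because of the \emph{substring complexity} $\delta=\max_{k\ge1}d_k/k$.
The ratios $d_k/k$ were used by Raskhodnikova et al.~\cite{RRRS} to estimate compressibility, and $\delta$ has since become a standard measure of repetitiveness~\cite{CEKNP,KNP}.
For example, the number $z$ of LZ77 phrases satisfies $\delta\le z=\Oh(\delta\log n)$.
The exact value of $\delta$ can be computed in linear time and space~\cite{CEKNP}, or more slowly in sublinear space given random access to the text~\cite{BFGP}.
Becker et al.~\cite{Becker} introduced a sketch of polylogarithmic size that yields a $(1\pm\eps)$-approximation of $\delta$.
With random access they build it in polylogarithmic working space, but their one-pass algorithm needs $\tilde\Oh(\sqrt n)$ words.
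This left open whether polylogarithmic space suffices in a stream. To our knowledge, the exponential gap has not been narrowed since.

In this paper we answer the question positively, by solving a more general problem.
For any prescribed $k\le n/2$, we estimate $d_k$ itself within $1\pm\eps$ in one pass and $\Oh(\eps^{-2}\log^3n+\log^4n)$ words (Thm.~\ref{thm:main}). For larger $k$ the error is at most $\eps(d_k+k)$.
This gives a $(1\pm\eps)$-approximation of $\delta$ in $\Oh(\eps^{-3}\log^5n+\eps^{-1}\log^6n)$ words (Thm.~\ref{thm:delta}). It also gives sketches for the Jaccard similarity of the $k$-mer sets of two streams.
We have not tried to optimize the logarithmic factors.
In contrast, an estimate of $z$ within $2\%$ requires $\Omega(\sqrt n)$ bits (Thm.~\ref{thm:lz}).

Our starting point is the small-space multiple-pattern matching algorithm of Fischer, Gagie, Gawrychowski, and Kociumaka~\cite{FGGK}.
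There, an occurrence of a long prefix of a pattern creates a \emph{request}, which is settled later by comparing fingerprints. Lengths are grouped geometrically, and the number of requests is controlled by a dichotomy: a prefix that is not highly periodic has sparse occurrences, while most occurrences of a highly periodic one are \emph{shiftable} copies of an earlier occurrence.
We apply this idea to a dictionary that is never written down. Every position of the text creates a request, and a hash function decides, one prefix at a time, whether the word starting there is worth following.

The resulting sample is strongly correlated, since windows with a common prefix are discarded together.
The main new point is that the property which makes occurrences sparse also limits this correlation: only an $\Oh(1/\ell)$ fraction of the \emph{distinct} windows can start with a given non-repetitive word of length $\ell$.
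We therefore discard requests only at such words, and one moment bound then controls both the error and the space.

Several ingredients are borrowed. Checkpoints at growing lengths, with the pending positions stored as arithmetic progressions, come from streaming pattern matching~\cite{PP,BG}. We use the period finder of Erg\"un et al.~\cite{EJS} as a subroutine.
Selecting positions by hashing their context underlies shingle sampling~\cite{Broder} and synchronizing sets~\cite{KK}. Counting substrings by shifting a non-repetitive word is in the spirit of the Morse--Hedlund theorem~\cite{MH}.

\paragraph{Structure of the paper.}
Sect.~\ref{sec:prelim} fixes notation and lists the known tools that we need.
Sect.~\ref{sec:short} recalls the solution for short windows, and Sect.~\ref{sec:long} handles long ones, treating requests with and without a long periodic tail separately.
In Sect.~\ref{sec:delta} we apply the algorithm to $\delta$, and in Sect.~\ref{sec:lz} we prove the lower bound for LZ77.

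\paragraph{Model of computation.}
The text $T[1..n]$ is over an integer alphabet of polynomial size. It is fixed independently of our random choices and read once, from left to right.
Space is measured in words of $\Theta(\log n)$ bits and includes all random seeds.
The algorithms need only a polynomial upper bound on $n$, so their guarantees apply to every prefix of the text as well.
An event holds \emph{with high probability} if it fails with probability at most $n^{-c}$, for an arbitrary constant $c$ chosen in advance.
We assume $1/n\le\eps\le1$, and logarithms are binary.

\section{Preliminaries}\label{sec:prelim}

We write $w[i..j]$ for a fragment of a word $w$, and $w(i..j]$ for $w[i+1..j]$. A \emph{window} is a word of length $k$ that occurs in $T$.
An integer $q\ge1$ is a \emph{period} of $w$ if $w[i]=w[i+q]$ whenever both sides are defined, and $\per(w)$ is the smallest period.
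Two occurrences of $w$ are always at least $\per(w)$ positions apart.
By the periodicity lemma~\cite{FW}, if $q$ and $q'$ are periods of $w$ with $q+q'\le|w|$, then so is $\gcd(q,q')$.

\begin{fact}\label{fct:per}
\begin{enumerate}
\item[(a)] If $w$ has period $q$, and a fragment of $w$ of length at least $q$ has a period $g$ dividing $q$, then $w$ has period $g$.
\item[(b)] If two fragments with period $q$ share at least $q$ positions, then their union has period $q$.
\item[(c)] The occurrences of a word $v$ that start within $|v|$ consecutive positions form an arithmetic progression.
\end{enumerate}
\end{fact}

\begin{proof}
In (a), each letter of $w$ equals a letter of the fragment at a position congruent modulo $q$, and the letters of the fragment depend only on their position modulo $g$.
In (b), any two positions of the union at distance $q$ lie in a common fragment.
Part (c) is a standard consequence of the periodicity lemma; see~\cite{BG}.
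\end{proof}

We need a measure of non-repetitiveness that is also small for words such as $ba^\ell$. For a non-empty word $u$, let
\[
\rho(u)=\min\{x+q : x\ge0 \text{ and } q \text{ is a period of } u(x..|u|]\}.
\]
Note that $\rho(u)\le\per(u)\le|u|$.

\begin{fact}\label{fct:rho}
Among the suffixes $u(s..|u|]$ with $0\le s<\rho(u)$, none is a prefix of another.
\end{fact}

\begin{proof}
If $s<s'$ and $u(s'..|u|]$ is a prefix of $u(s..|u|]$, then the latter has period $s'-s$. Hence $\rho(u)\le s'$.
\end{proof}

\subsection{Fingerprints}

The Karp-Rabin hash~\cite{KR} of $w$ is $\sum_i w[i]\xi^{i-1}$ modulo a sufficiently large prime of $\Oh(\log n)$ bits, where $\xi$ is a random non-zero residue.
The \emph{fingerprint} $\Phi(w)$ consists of this value together with $|w|$, $\xi^{|w|}$, and $\xi^{-|w|}$.
Any two of $\Phi(u)$, $\Phi(v)$, and $\Phi(uv)$ determine the third in constant time.
With high probability, distinct subwords of $T$ have distinct fingerprints. We condition on this event throughout.

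\subsection{Streaming Subroutines}

\begin{lemma}[Bar-Yossef et al.~\cite{BJKST}]\label{lem:f0}
The number of distinct items in a stream of at most $n$ items of $\Oh(\log n)$ bits can be estimated within $1\pm\eps$, with high probability, by a sketch of $\Oh(\eps^{-2}\log n)$ words with polylogarithmic update time.
Two sketches built with the same random seed can be merged into the sketch of the union.
\end{lemma}

\begin{lemma}[Erg\"un et al.~\cite{EJS}]\label{lem:ejs}
Given one pass over a word $S$ of known length at most $n$, one can decide whether $\per(S)\le|S|/2$ and, if so, compute $\per(S)$.
The algorithm is correct with high probability, uses $\Oh(\log n)$ words, and takes polylogarithmic time per letter.
\end{lemma}

We call the algorithm of Lemma~\ref{lem:ejs} a \emph{period finder}. We run polynomially many of them, so with high probability they all answer correctly.

\section{Short Windows}\label{sec:short}

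When $k$ is small, we keep the fingerprints of the $k+1$ most recent prefixes of $T$ in a circular buffer.
After each letter we derive the fingerprint of the window that has just ended and insert it into the sketch of Lemma~\ref{lem:f0}. This gives the following folklore result.

\begin{theorem}\label{thm:short}
Given $k$ and $\eps$, we can estimate $d_k$ within $1\pm\eps$ with high probability, in one pass and $\Oh(k+\eps^{-2}\log n)$ space.
\end{theorem}

\section{Long Windows}\label{sec:long}

Let $J=\lceil\log n\rceil$, and let $r=\Theta(\log n)$ be an integer with a sufficiently large hidden constant.
Let $C$ be the smallest power of two that is at least $3200J/\eps^2$.
Thm.~\ref{thm:short} covers $k\le4C$, so from now on $k>4C$.

We can afford to remember where a window began only for a few of the last $k$ positions. We therefore discard positions gradually, on the basis of the prefixes read so far.
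The following lemma identifies the prefixes at which this is safe.

\begin{lemma}\label{lem:shift}
Let $u$ be a non-empty prefix of a window with $|u|\le k/2$, and let $\cnt(u)$ be the number of distinct windows that start with $u$.
Then $\cnt(u)\cdot\rho(u)\le d_k+k$. If $k\le n/2$, then also $\cnt(u)\cdot\rho(u)\le2d_k$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(u)$, and fix one occurrence of each window that starts with $u$.
Call such an occurrence, at position $i$, \emph{late} if $i+\rho-1>n-k+1$.
Late occurrences start within $\rho-1$ consecutive positions and $\per(u)\ge\rho$, so there is at most one of them.

For every other occurrence $i$ and every $0\le s<\rho$, consider the window $w'$ at position $i+s$. It starts with $u(s..|u|]$.
By Fact~\ref{fct:rho}, the word $w'$ determines $s$. It then also determines the original window, which is $u[1..s]\,w'[1..k-s]$.
Thus all these windows are distinct, and $(\cnt(u)-1)\rho\le d_k$. Since $\rho\le k$, the first bound follows.

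For the second bound it remains to show that $\rho\le d_k$ when $n\ge2k$. If some occurrence is not late, we have already found $\rho$ distinct windows.
Otherwise there is a late occurrence $i>k+2-\rho>\rho$.
For $0\le s<\rho$, the window at position $i-s$ exists and contains $u$ at offset $s$, because $s+|u|\le k$.
If two of these windows were equal, $u$ would have two occurrences at distance less than $\rho\le\per(u)$. So they are distinct.
\end{proof}

\subsection{Checkpoints and Stops}

We assign to each word $W$ an increasing sequence of lengths, called \emph{checkpoints}, which is generated in \emph{rounds}.
The first round starts at $\lambda=C$. A round that starts at $\lambda$ proceeds as follows.

\begin{enumerate}
\item The lengths $\lambda$ and $2\lambda$ are checkpoints, and the fragment $S=W(\lambda..2\lambda]$ is the \emph{probe}.
Set $\pi=\per(S)$ if $\per(S)\le\lambda/2$, and $\pi=1$ otherwise. Let $\beta=\pi\floor{\lambda/\pi}$, so that $\lambda/2<\beta\le\lambda$.
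\item The next checkpoints are $c_t=2\lambda+2^t\beta$ for $t=0,1,2,\ldots$
At each $c_t$ with $t\ge1$, we test whether the two halves of $W(2\lambda..c_t]$ are equal.
\item The first $c_t$ at which the test fails is a \emph{stop}. It ends the round, and the next round starts at $\lambda=c_t$.
\end{enumerate}

The sequence is cut off as soon as the next checkpoint would exceed $\min(k/2,|W|)$.
If $\ell$ is a stop of $W$, we call $W[1..\ell]$ a \emph{stop prefix} of $W$.

We record some immediate properties.
Whether $\ell$ is a checkpoint or a stop depends only on $W[1..\ell]$, and at a checkpoint this prefix also determines the next one.
Each checkpoint is at most twice the previous one.
A round that starts at $\lambda$ can only stop beyond $3\lambda$. Hence there are at most $J$ stops, and at most one round starts in any range $[\Lambda,2\Lambda)$.
Finally, as long as the tests succeed, the \emph{tail} $W(2\lambda..c_t]$ has period $\beta$.

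\begin{lemma}\label{lem:stop}
Every stop prefix $u$ satisfies $\per(u)\ge\rho(u)>|u|/20$.
\end{lemma}

\begin{proof}
Let $|u|=c_t$, in a round with parameters $\lambda$ and $\beta$.
Suppose that $U=u(x..|u|]$ has a period $q$ with $x+q\le|u|/20$.
We show that $u(2\lambda..c_t]$ has period $\beta$. Then the test at $c_t$ succeeds, which is a contradiction.

If $t\le3$, then $|u|\le10\lambda$, so $x+q\le\lambda/2$.
The probe $S$ lies inside $U$ and has period $q\le\lambda/2$. Thus $\pi=\per(S)$, and $\pi$ divides $q$ by the periodicity lemma.
By Fact~\ref{fct:per}(a), $U$ has period $\pi$ and hence period $\beta$. It contains $u(2\lambda..c_t]$.

If $t\ge4$, let $\ell=2^{t-1}\beta\ge8\beta>4\lambda$. Then $|u|=2\lambda+2\ell<\frac52\ell$, so $x+q<\ell/8$.
The earlier tests succeeded, so $Y=u(2\lambda..2\lambda+\ell]$ has period $\beta$.
The fragments $Y$ and $U$ share at least $\ell-x\ge\beta+q$ positions, and their common part therefore has period $\gcd(\beta,q)$.
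By Fact~\ref{fct:per}(a), so does $U$. In particular, $U$ has period $\beta$.
By Fact~\ref{fct:per}(b), the union of $Y$ and $U$ has period $\beta$, and it contains $u(2\lambda..c_t]$.
\end{proof}

\subsection{The Sample}

Let $h$ be an $rJ$-wise independent hash function from fingerprints to $J$-bit strings.
We can take a random polynomial of degree less than $rJ$ over a binary field of polynomial size, which occupies $\Oh(\log^2n)$ words.

Consider a subword $w$ of $T$ with stops $\ell_1<\dots<\ell_m$. Put $\ell_0=C$ and $e_j=\floor{\log(\ell_j/C)}$.
The stop prefix $w[1..\ell_j]$ \emph{passes} if the first $e_j-e_{j-1}$ bits of $h(\Phi(w[1..\ell_j]))$ are zero.
The word $w$ is \emph{alive} if all its stop prefixes pass.
This happens with probability $p(w)=2^{-e_m}$, and we call $e_m$ the \emph{level} of $w$.
A word without stops has level $0$ and is always alive. A stop prefix $u$ satisfies $1/p(u)\le|u|/C$.

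For a multiset $A$ of subwords of $T$, define
\[
X_A=\sum_{w\in A,\ w\text{ alive}}\frac1{p(w)},
\]
and let $\cnt_A(u)$ be the number of members of $A$ that start with $u$.

\begin{lemma}\label{lem:moments}
Suppose that $\cnt_A(u)/p(u)\le b$ for every stop prefix $u$ of a member of $A$.
Then $\E[X_A]=|A|$, and for every $s\le r$,
\[
\E[X_A^s]\le\prod_{j=0}^{s-1}\bigl(|A|+jJb\bigr).
\]
\end{lemma}

\begin{proof}
The first claim is linearity of expectation. For the second, fix a sequence $w_1,\ldots,w_s$ of members of $A$.
Let $u_j$ be the longest stop prefix of $w_j$ that is also a stop prefix of one of $w_1,\ldots,w_{j-1}$. If there is none, let $u_j$ be empty, so that $p(u_j)=1$.
The stop prefixes of $w_j$ up to $u_j$ are shared with an earlier word, and the longer ones are new.
At most $rJ$ hash values are involved, so they are independent. All the words are therefore alive with probability $\prod_jp(w_j)/p(u_j)$, and
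\[
\E[X_A^s]=\sum_{w_1,\ldots,w_s}\ \prod_{j=1}^s\frac1{p(u_j)}.
\]
Now fix $w_1,\ldots,w_{j-1}$ and sum $1/p(u_j)$ over $w_j\in A$.
The choices with $u_j$ empty contribute at most $|A|$.
There are at most $(j-1)J$ other possible values $u$ of $u_j$, and each contributes at most $\cnt_A(u)/p(u)\le b$.
Applying this bound for $j=s,s-1,\ldots,1$ proves the claim.
\end{proof}

We use this lemma twice, first to bound the error and then to bound the space.

\begin{lemma}\label{lem:error}
Let $A$ be the set of windows. Let $D=d_k+k$, or alternatively $D=2d_k$ if $k\le n/2$.
Then $|X_A-d_k|\le\eps D/4$ with probability at least $9/10$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:shift} and~\ref{lem:stop}, every stop prefix $u$ of a window satisfies
\[
\frac{\cnt_A(u)}{p(u)}\le\frac{\cnt_A(u)\,|u|}{C}\le\frac{20\cnt_A(u)\,\rho(u)}{C}\le\frac{20D}{C}.
\]
Lemma~\ref{lem:moments} with $s=2$ bounds the variance of $X_A$ by $d_k\cdot J\cdot20D/C\le20JD^2/C$.
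By Chebyshev's inequality, the failure probability is at most $320J/(C\eps^2)\le1/10$.
\end{proof}

For a power of two $\Lambda\ge C$, call a position $i$ \emph{$\Lambda$-alive} if $T[i..n]$ has a round starting at some $\lambda\in[\Lambda,2\Lambda)$ and its prefix of length $\lambda$ is alive.
Let $L=2C+44rJ=\Oh(\eps^{-2}\log n+\log^2n)$.

\begin{lemma}\label{lem:load}
With high probability, for every power of two $\Lambda\ge C$, any $\Lambda$ consecutive positions include at most $L$ that are $\Lambda$-alive.
\end{lemma}

\begin{proof}
This is trivial for $\Lambda=C$. Fix $\Lambda>C$ and an interval of $\Lambda$ positions.
Let $A$ be the multiset of the stop prefixes with length in $[\Lambda,2\Lambda)$ of the words $T[i..n]$, for $i$ in the interval.
Then $|A|\le\Lambda$, and $p(w)=C/\Lambda$ for each $w\in A$. So the interval contains exactly $X_A\cdot C/\Lambda$ positions that are $\Lambda$-alive.

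A stop prefix $u$ of a member of $A$ is shorter than $2\Lambda$. By Lemma~\ref{lem:stop}, its occurrences are more than $|u|/20$ apart.
Hence $\cnt_A(u)\le20\Lambda/|u|+1\le22\Lambda/|u|$, and Lemma~\ref{lem:moments} applies with $b=22\Lambda/C$.
Markov's inequality for $X_A^r$ shows that $X_A\le2(\Lambda+rJb)=L\Lambda/C$, except with probability $2^{-r}$.
A union bound over the $\Oh(n\log n)$ choices of $\Lambda$ and of the interval completes the proof.
\end{proof}

\subsection{Requests without a Long Periodic Tail}\label{sec:plain}

It remains to find the alive windows in one pass.

\begin{lemma}\label{lem:stream}
With high probability, we can report the fingerprint and the level of every alive window at the end of each of its occurrences, and report nothing else.
This takes $\Oh(L\log^2n)$ space and $L\polylog n$ time per letter.
\end{lemma}

Algorithm~\ref{alg:main} maintains the fingerprint of the text read so far and creates a request for each position $i$.
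The request stores $i$ and $\Phi(T[1..i-1])$, and it follows the checkpoints of $T[i..n]$.
Its \emph{label} $v$ is the prefix of $T[i..n]$ that ends at the last checkpoint reached.
Its \emph{state} consists of $\Phi(v)$, the level of $v$, the parameters $\lambda$ and $\beta$ of the current round, and the fingerprint of the tail.
The state takes $\Oh(1)$ words and is a function of $v$.
While the probe is being read, the request also runs its own period finder. All other work at a checkpoint is done with fingerprints.

\DontPrintSemicolon
\begin{algorithm}[hbt]
\For{$\tau=1$ \KwSty{to} $n$}{
  read $T[\tau]$ and pass it to all running period finders\;
  create a request for position $\tau$, due at length $C$\;
  \ForEach{request for a position $i$ that is due at length $\ell=\tau-i+1$}{
    compute $\Phi(T[i..\tau])$\;
    \eIf{$\ell=k$}{
      report $\Phi(T[i..\tau])$ with its level, and delete the request\;
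    }{
      update the state at checkpoint $\ell$, and let $\ell'$ be the next checkpoint\;
      \lIf{$\ell$ is a stop and $T[i..\tau]$ does not pass}{delete the request}
      \lElseIf{$\ell'\le k/2$}{make the request due at length $\ell'$}
      \lElse{make the request due at length $k$}
    }
  }
}
\caption{Reporting the alive windows.}\label{alg:main}
\end{algorithm}

A request reaches length $k$ exactly when its window is alive, so the output is correct.
To bound the space, we assume that the event of Lemma~\ref{lem:load} holds.

At most $C$ requests have not yet reached their first checkpoint. Consider any other request, with label $v$.
It is due either at its next checkpoint, which is at most $2|v|$, or at $k$. The latter happens only if $2|v|>k/2$.
In both cases its position is among the last $4|v|$ positions.
Define the \emph{type} of the request as the pair $(\Lambda,M)$ of powers of two with $\Lambda\le\lambda<2\Lambda$ and $M\le|v|<2M$.
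The position of the request is then $\Lambda$-alive and lies among the last $8M$ positions.

\begin{fact}\label{fct:plain}
At any time there are $\Oh(L\log n)$ requests with $M\le32\Lambda$.
\end{fact}

\begin{proof}
For a fixed $\Lambda$, their positions are $\Lambda$-alive and lie among the last $256\Lambda$ positions. By Lemma~\ref{lem:load}, there are at most $256L$ of them.
\end{proof}

We store these requests individually. They include every request that runs a period finder, since such a request has $|v|=\lambda$.
Together with the period finders, they take $\Oh(L\log^2n)$ space.

\subsection{Requests with a Long Periodic Tail}

A request with $M\ge64\Lambda$ has passed several tests in its current round. Its label consists of $2\lambda<4\Lambda$ letters followed by a tail with period $\beta<2\Lambda$.
Such requests can be numerous, because nothing is discarded while the period continues.
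However, they have few distinct labels. To see this, we shift each occurrence back to the start of the periodic region, following the treatment of shiftable occurrences in~\cite{FGGK}.

\begin{fact}\label{fct:labels}
At any time, the requests of a fixed type $(\Lambda,M)$ with $M\ge64\Lambda$ have $\Oh(L)$ distinct labels.
\end{fact}

\begin{proof}
Split the last $8M$ positions into $32$ intervals of length $M/4$. Fix one that contains a request of this type, and let $a$ be its first position.
Let $Z=T[a+M/2..a+M-1]$ and $\pi=\per(Z)$. Let $y$ be the smallest position such that $T[y..a+M-1]$ has period $\pi$.

Consider a request of this type, with label $v$, for a position $i$ in the interval.
Its tail is $T[i+2\lambda..i+|v|-1]$. This fragment contains $Z$, because $i+2\lambda<a+M/4+4\Lambda\le a+M/2$ and $i+|v|\ge a+M$.
Hence $\pi\le\beta<2\Lambda$. As $|Z|\ge32\Lambda$, the periodicity lemma shows that $\pi$ divides $\beta$.
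By Fact~\ref{fct:per}(a), the tail has period $\pi$, so $y\le i+2\lambda<i+4\Lambda$.
By Fact~\ref{fct:per}(b), the whole fragment $T[y..i+|v|-1]$ has period $\pi$.

If $i\ge y+\pi$, it follows that $v$ also occurs at position $i-\pi$.
Repeating this shift, we find an occurrence of $v$ at a position $i'$ with $y-4\Lambda<i'<y+2\Lambda$.
Stops and hash values depend only on the letters read, so $i'$ is $\Lambda$-alive. By Lemma~\ref{lem:load}, there are at most $6L$ possibilities for $i'$.

Finally, $i'$ and $\Lambda$ determine the round, and $|v|$ is one of its checkpoints $c_t$.
If $c_t\ge M$, then $c_{t+2}>4(c_t-2\lambda)>2M$. So at most two of these checkpoints lie in $[M,2M)$.
Each of the $32$ intervals thus accounts for at most $12L$ labels.
\end{proof}

We collect the requests with the same label $v$ and the same value of $\floor{i/|v|}$ into a \emph{group}. Each label has at most five non-empty groups.
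Every occurrence of $v$ gives rise to a request with label $v$, and all these requests stay in their groups for the same amount of time.
A group is therefore a queue of consecutive occurrences of $v$ that start within $|v|$ consecutive positions.
By Fact~\ref{fct:per}(c) they form an arithmetic progression, and the fragment between two consecutive starting positions is always the same prefix of $v$.

For each group we store the common state, the number of requests, the first position $i$ with $\Phi(T[1..i-1])$, and the fingerprint of this common prefix of $v$.
The last item is computed when a second request joins the group.
With this representation, appending a request and extracting the first one take constant time.

There are $\Oh(\log^2n)$ types, so by Fact~\ref{fct:labels} the groups take $\Oh(L\log^2n)$ space.
For each letter, we scan all individual requests and all groups, and at most one request per group is due.
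Each of them is handled in polylogarithmic time if the groups are kept in a balanced search tree.
Should the space bound ever be exceeded, we abort. This completes the proof of Lemma~\ref{lem:stream}.

\subsection{Summary}

\begin{theorem}\label{thm:main}
Given $k$ and $\eps$, we can compute an estimate $\tilde d_k$ in one pass over a text of length $n$, using $\Oh(\eps^{-2}\log^3n+\log^4n)$ space and $\eps^{-2}\polylog n$ time per letter.
With probability at least $4/5$, it satisfies $|\tilde d_k-d_k|\le\eps d_k$ if $k\le n/2$, and $|\tilde d_k-d_k|\le\eps(d_k+k)$ otherwise.
\end{theorem}

\begin{proof}
For $k\le4C$ we use Thm.~\ref{thm:short}. Otherwise, we keep one sketch from Lemma~\ref{lem:f0}, with accuracy $\eps/4$, for each of the at most $J+1$ levels.
Each window reported by Lemma~\ref{lem:stream} is inserted into the sketch of its level.
We return $\tilde d_k=\sum_e2^e\tilde N_e$, where $\tilde N_e$ is the estimate given by the sketch of level $e$.

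Let $A$ be the set of windows. With high probability, $|\tilde d_k-X_A|\le\eps X_A/4$.
Let $D=2d_k$ if $k\le n/2$, and $D=d_k+k$ otherwise.
By Lemma~\ref{lem:error}, with probability at least $9/10$ we also have $|X_A-d_k|\le\eps D/4$, and then $X_A\le D$ in the first case and $X_A\le\frac54D$ in the second.
The total error is thus at most $\eps D/2=\eps d_k$ in the first case, and at most $\eps D$ in the second.
The space and time are dominated by Lemma~\ref{lem:stream}.
\end{proof}

Taking the median of $\Oh(\log n)$ independent copies makes the guarantee hold with high probability.
Moreover, whether a window is alive does not depend on the text it came from, so separate streams can be compared.

\begin{corollary}
Let $A$ and $A'$ be the sets of length-$k$ substrings of two texts whose lengths lie between $2k$ and $n$.
If each text is processed separately, with shared randomness and within the bounds of Thm.~\ref{thm:main}, then the two final states determine $|A\cap A'|/|A\cup A'|$ within an additive error $\eps$, with probability at least $2/3$.
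\end{corollary}

\begin{proof}
Merge the two sketches of each level. Applying Lemma~\ref{lem:shift} to both texts gives $\cnt_{A\cup A'}(u)\,\rho(u)\le4|A\cup A'|$ for every stop prefix $u$.
Hence the proof of Lemma~\ref{lem:error} applies to $A\cup A'$ with $D=4|A\cup A'|$.
We obtain $(1\pm\Oh(\eps))$-estimates of $|A|$, $|A'|$, and $|A\cup A'|$, each failing with probability at most $1/10+o(1)$.
It remains to use $|A\cap A'|=|A|+|A'|-|A\cup A'|$ and to rescale $\eps$.
\end{proof}

\section{Approximating Substring Complexity in Small Space}\label{sec:delta}

As in~\cite{Becker}, it is enough to consider a geometric sequence of lengths.
For $\eta\in(0,1]$, let $k_1=1$ and $k_{j+1}=\floor{(1+\eta)k_j}+1$, and end the sequence at its first term that is at least $n$. It has $\Oh(\eta^{-1}\log n)$ terms.

\begin{fact}\label{fct:grid}
We have $(1-2\eta)\delta\le\max_jd_{k_j}/k_j\le\delta$.
\end{fact}

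\begin{proof}
The upper bound is immediate. For the lower bound, let $\delta=d_k/k$, and let $k'$ be the first term of the sequence that is at least $k$. Then $k'\le(1+\eta)k$.
Every substring of length $\ell$, except possibly the suffix of $T$, extends to a substring of length $\ell+1$. So $d_{\ell+1}\ge d_\ell-1$ for all $\ell$, and $d_{k'}\ge\delta k-\eta k$.
Since $\delta\ge1$, this gives $d_{k'}/k'\ge\frac{1-\eta}{1+\eta}\delta\ge(1-2\eta)\delta$.
\end{proof}

We set $\eta=\eps/4$. For every $k_j$, we run $\Oh(\log n)$ copies of the algorithm of Thm.~\ref{thm:main} with accuracy $\eta$ and take the median.
With high probability, each ratio $d_{k_j}/k_j$ is then known within an additive error $\eta(d_{k_j}/k_j+1)\le2\eta\delta$.
By Fact~\ref{fct:grid}, the largest estimated ratio lies between $(1-4\eta)\delta$ and $(1+2\eta)\delta$. This proves our main application.

\begin{theorem}\label{thm:delta}
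Given $\eps$, we can estimate the substring complexity $\delta$ of a text of length $n$ within $1\pm\eps$, with high probability, in one pass using $\Oh(\eps^{-3}\log^5n+\eps^{-1}\log^6n)$ space and $\eps^{-3}\polylog n$ time per letter.
\end{theorem}

\section{A Lower Bound for LZ77}\label{sec:lz}

The LZ77 parse splits a text greedily into $z$ phrases. Each phrase is either a letter not seen before, or the longest fragment that also occurs at an earlier position.
Since $\delta\le z=\Oh(\delta\log n)$~\cite{RRRS,KNP}, Thm.~\ref{thm:delta} approximates $z$ within a factor $\Oh(\log n)$ in one pass and polylogarithmic space.
We now show that this cannot be improved to an approximation scheme.

We reduce from Boolean Hidden Matching.
Alice has $x\in\{0,1\}^{2m}$, and Bob has a perfect matching on $\{1,\ldots,2m\}$ with a bit $w_e$ on each edge $e$.
It is promised that $x_i\oplus x_j=w_e$ holds either for all edges $e=\{i,j\}$ or for none.
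Any one-way protocol that tells the two cases apart with probability at least $2/3$ uses $\Omega(\sqrt m)$ bits~\cite{GKKRW,VY}.

\begin{theorem}\label{thm:lz}
Any one-pass algorithm that estimates $z$ within $1\pm0.02$ with probability at least $2/3$, for texts of length $n$ over an alphabet of size $\Oh(n)$, uses $\Omega(\sqrt n)$ bits.
\end{theorem}

\begin{proof}
We use a letter $\mathtt c$ and letters $\mathtt u_{i,b}$, $\mathtt v_{i,b}$ for $1\le i\le2m$ and $b\in\{0,1\}$. Each $\#$ below stands for a fresh letter, and hence is a phrase on its own.
For every $i$, Alice writes $\mathtt u_{i,x_i}\,\mathtt c\,\#\,\mathtt c\,\mathtt v_{i,x_i}\,\#$. Her part of the text has $12m$ letters, each of which is a phrase.
She then sends the memory of the algorithm to Bob.
For every edge $e=\{i,j\}$ with $i<j$, and for both values of $b$, Bob appends the block $\mathtt u_{i,b}\,\mathtt c\,\mathtt v_{j,b\oplus w_e}\,\#$. The text has length $20m$.

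Each letter $\mathtt u_{i,b}$ or $\mathtt v_{j,b}$ is used at most once by Bob.
So, within a block, the pair $\mathtt u_{i,b}\mathtt c$ has an earlier occurrence exactly when $b=x_i$, and the pair $\mathtt c\mathtt v_{j,b\oplus w_e}$ has one exactly when $b\oplus w_e=x_j$. The three letters together have none.
The block thus forms three phrases if at least one of the two conditions holds, and four otherwise.

If $x_i\oplus x_j=w_e$, then one block of $e$ satisfies both conditions and the other satisfies neither, which gives seven phrases.
Otherwise each block satisfies exactly one condition, which gives six.
Hence $z=19m$ or $z=18m$ according to the case. As $0.98\cdot19>1.02\cdot18$, the estimate tells Bob which case holds.
\end{proof}

\end{document}
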